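\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\game}{\Gamma}
\newcommand{\sets}{\mathcal{S}}
\newcommand{\stages}{\mathbb{Z}_N}
\newcommand{\D}{\displaystyle}
\newcommand{\classNP}{{\sc NP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Approximate Strong Equilibria in Fair Cost Sharing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study network design games with \emph{fair sharing}, in which the
  users of an arc split its cost equally. A state is an
  $\alpha$-approximate strong equilibrium if no coalition can lower
  the cost of all its members by more than a factor of $\alpha$.
  Albers showed in 2008 that such a state exists in every $n$-player
  game when $\alpha$ is the harmonic number $H_n$. To our knowledge,
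  it has remained open whether a constant factor suffices.

  We settle this question for directed networks. There are games with
  a single sink and arc costs in $\{0,1\}$ that require $\alpha \ge
  \frac12 \ln n - O(\ln\ln n)$, so the correct factor is
  $\Theta(\log n)$. The proof builds on a connection between strong
  equilibria, the core, and integrality gaps, which Hoefer established
  for games with arbitrary sharing. We show that under fair sharing a
  coalition can simulate transfers among its members by taking
  detours. The lower bound extends to lotteries over states and to
  partition matroid games. We also prove that for every constant
  $\alpha$ it is \classNP-hard to distinguish games with an exact
  strong equilibrium from games without an $\alpha$-approximate one.
\end{abstract}

\section{Introduction}

Suppose the users of a network agree to split the cost of every link
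equally. Is there a way to route them that no group has a strong reason
to abandon? The standard model for this question is the network design
game with \emph{fair} (or \emph{Shapley}) \emph{sharing} of Anshelevich
et al.~\cite{Anshe08}. Each of $n$ players picks a path between two
terminals and pays an equal share of every arc on it. These games have
Rosenthal's potential~\cite{Rosenthal73}, and hence a pure Nash
equilibrium (NE). Much of the subsequent work concerns the price of
stability. In directed networks it is exactly $H_n = 1 + \frac12 +
\dots + \frac1n$~\cite{Anshe08}. In undirected networks it is constant
for broadcast games~\cite{Bilo13}, and a recent preprint bounds it by
$O((\log\log n)^2)$ in general~\cite{Rerouting26}.

A NE only accounts for moves of single players. This is a serious
restriction here, because an expensive arc often becomes attractive
only when many players move to it together. Joint moves are captured by
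the \emph{strong equilibrium (SE)}~\cite{Aumann59}. Epstein, Feldman
and Mansour~\cite{Epstein09} proved that SE exist in some classes of
networks, such as series-parallel ones with a common terminal, but not
in general. Albers~\cite{Albers09} therefore considered $\alpha$-SE, in
which a coalition moves only if all its members gain more than a factor
of $\alpha$. She proved that an $H_n$-SE always exists. The small games
without SE in these two papers only exclude factors below some
constant. Growing lower bounds are known when players have very
different weights, where even approximate NE can be
absent~\cite{Chen09}. For the original unweighted game we are not aware
of any superconstant lower bound. Our aim is to close the gap between a
constant and $H_n$.

Strong equilibria are better understood under \emph{arbitrary
  sharing}~\cite{Anshe03}, where players are free to choose their
payments. For these games Hoefer~\cite{Hoefer10} made the following
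observation. If a coalition can lower its total cost, it can divide the
new cost in proportion to the old payments, and then every member
gains. Consequently, the payments in a SE lie in the core of the
associated coalitional game. In set cover games the core is non-empty
if and only if the integrality gap is 1~\cite{Deng99}, and Hoefer
showed that the same condition characterizes the existence of SE. At
first sight this idea has no bearing on fair sharing, since players
cannot choose how to divide a cost. Indeed, a set cover game with fair
sharing always has an exact SE, whatever its integrality gap. It
suffices to assign the players greedily to the set with the smallest
cost per unassigned player, see also~\cite{Rozenfeld06}.

Our main insight, presented in Section~\ref{sec:Core}, is that a
network can supply the missing transfers. We arrange many copies of a
set cover instance on a directed ring. Every player must use an arc in
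his own copy, and he may also pass through arcs of other copies. Each
such detour moves a small amount of cost from the other users of the
arc to him. We show that in this way a coalition can divide its cost
almost in proportion to the current costs of its members. Thus, every
approximate SE yields an approximate core solution.

In Section~\ref{sec:LP} we combine this with linear programming duality
and obtain our main result. There are single-sink games without an
$\alpha$-SE for $\alpha = \frac12\ln n - O(\ln\ln n)$, so the bound of
Albers is optimal up to a factor of $2+o(1)$. In the other direction,
certain integral LP optima yield exact SE. Together, the two directions
show that deciding the existence of a SE stays \classNP-hard under any
constant gap in $\alpha$. Section~\ref{sec:Extensions} treats small
coalitions, weights, lotteries, and matroid games.

Our results determine the order of growth for directed networks. They
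do not determine the leading constant, and they do not apply to
undirected networks. We return to both points in
Section~\ref{sec:Conclude}.

\subsection{Preliminaries}

A \emph{fair cost sharing game} $\game$ consists of a directed graph
$G = (V,A)$ with arc costs $c(a) \ge 0$ and a set $K$ of $n$
players. Player $i$ has a source and a sink, and his \emph{strategies}
are the simple directed paths from the former to the latter. In a
\emph{single-sink} game all players have the same sink. A \emph{state}
$P = (P_i)_{i \in K}$ specifies a strategy for every player. If
$n_a(P)$ denotes the number of paths that contain arc $a$, the
\emph{cost} of player $i$ is
\[
c_i(P) = \sum_{a \in P_i} \frac{c(a)}{n_a(P)}\enspace.
\]
The sum of these costs equals the total cost of the arcs in use.

Let $\alpha \ge 1$. A non-empty coalition $C \subseteq K$ is
\emph{$\alpha$-violating} for $P$ if it has strategies $P'_C$ such that
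$\alpha \cdot c_i(P'_C,P_{-C}) < c_i(P)$ for all $i \in C$. A state
without an $\alpha$-violating coalition is an \emph{$\alpha$-approximate
  strong equilibrium ($\alpha$-SE)}. A 1-SE is an exact SE. We write
$\alpha^*(n)$ for the infimum of all $\alpha$ such that every game with
$n$ players has an $\alpha$-SE.

A \emph{set cover instance} $I = (E,\sets)$ has a set $E$ of $m \ge 1$
elements and a family $\sets$ of subsets whose union is $E$. All sets
have cost 1. We denote by $\tau$ the minimum number of sets in a cover,
and by $\tau^*$ the common optimum value of the linear program
\begin{equation*}
  \begin{array}{llr}
    \mbox{Min } & \D \sum_{S \in \sets} x_S & \\
    \mbox{subject to } & \D \sum_{S : e \in S} x_S \ge 1 & \forall\; e \in E\\
    & x_S \ge 0 & \forall\; S \in \sets
  \end{array}
\end{equation*}
and its dual
\begin{equation*}
  \begin{array}{llr}
    \mbox{Max } & \D \sum_{e \in E} \gamma_e & \\
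    \mbox{subject to } & \D \sum_{e \in S} \gamma_e \le 1 & \forall\; S \in \sets\\
    & \gamma_e \ge 0 & \forall\; e \in E.
  \end{array}
\end{equation*}
The \emph{integrality gap} of $I$ is $\tau/\tau^*$. In the coalitional
game on $I$ the players are the elements, and the cost of a coalition
is the size of a smallest cover for it. We call $\gamma \ge 0$ a
\emph{$\beta$-core solution} if $\sum_{e \in E} \gamma_e \ge \tau$ and
$\sum_{e \in S} \gamma_e \le \beta$ for all $S \in \sets$. Such a
vector pays for an optimal cover and charges no coalition more than
$\beta$ times its cost.

\section{Approximate Strong Equilibria and the Core}
\label{sec:Core}

Fix a set cover instance $I$ and an integer $N \ge 2$. The \emph{ring
  game} $\game(I,N)$ has one \emph{stage} for every $g \in \stages$,
and stage indices are taken modulo $N$. There is a player $(e,g)$ for
every $e \in E$ and $g \in \stages$, so $n = mN$. This player has his
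own source $u_{e,g}$, and all players have the sink $t$. The remaining
vertices are a hub $h_g$ for every stage and a vertex $v_{S,g}$ for
every $S \in \sets$ and every stage. For each $g \in \stages$ we have
the following arcs.
\begin{itemize}
\item For every $S \in \sets$ there is a \emph{set arc} $a_{S,g} =
  (v_{S,g},h_g)$ of cost 1.
\item For every $S \in \sets$ and $e \in S$ there is an arc
  $(u_{e,g},v_{S,g})$ of cost 0.
\item For every $S \in \sets$ there is an arc $(h_{g-1},v_{S,g})$ of
  cost 0.
\item There are arcs $(h_{g-1},h_g)$ and $(h_g,t)$ of cost 0.
\end{itemize}
Our proofs rely on two properties of this network.

\begin{lemma}
  \label{lem:ring}
  The following holds for every player $(e,g)$ of $\game(I,N)$.
  \begin{enumerate}
  \item[(a)] In each of his strategies, the first set arc is $a_{S,g}$
    for some $S \ni e$.
  \item[(b)] For every $S \ni e$ and every $J \subseteq \stages$ with
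    $g \in J$, he has a strategy whose set arcs are exactly the arcs
    $a_{S,j}$ with $j \in J$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every arc leaving $u_{e,g}$ ends in some $v_{S,g}$ with $e \in S$,
  and the only arc leaving $v_{S,g}$ is $a_{S,g}$. This proves (a).

  For (b) the player starts with $u_{e,g}, v_{S,g}, h_g$. For $j =
  g+1,\ldots,g+N-1$ he then moves from $h_{j-1}$ to $h_j$, through
  $v_{S,j}$ if $j \in J$ and directly otherwise. Finally, he takes the
  arc from $h_{g+N-1}$ to $t$. No vertex is visited twice.
\end{proof}

For $S \in \sets$ let $K_S = \{(e,g) : e \in S,\ g \in \stages\}$.
These players can all be served by the $N$ arcs $a_{S,g}$, at a total
cost of $N$. Under arbitrary sharing they could divide this amount in
any way they like~\cite{Hoefer10}. The next lemma shows that fair
sharing gives them nearly the same freedom. Any list of budgets whose
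sum is slightly larger than $N$ can be respected.

\begin{lemma}
  \label{lem:transfer}
  Let $S \in \sets$, and let $b_i \in [0,1]$ for $i \in K_S$ satisfy
  $\sum_{i \in K_S} b_i \ge N + 2m$. Then there are a non-empty
  coalition $C \subseteq K_S$ and strategies $P'_C$ such that
  \[
  c_i(P'_C,P_{-C}) < b_i
  \]
  for all $i \in C$ and all strategies $P_{-C}$ of the other players.
\end{lemma}

\begin{proof}
  We will put at least $N$ members of $C$ on each of the arcs
  $a_{S,j}$, so that using one of them costs at most $1/N$. Let $k_i =
  \lceil Nb_i \rceil - 1$. This is the number of such arcs that player
  $i$ can afford, and it satisfies
  \[
  Nb_i - 1 \;\le\; k_i \;<\; Nb_i \;\le\; N\enspace.
  \]
  Let $C = \{i \in K_S : k_i \ge 1\}$. Every member reserves one arc
  for his own stage and offers $d_i = k_i - 1$ detours, where $0 \le
  d_i < N$. For $i \in C$ we have $d_i \ge Nb_i - 2$. For $i \in K_S
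  \setminus C$ we have $Nb_i \le 1$, and so $Nb_i - 2 < 0$. As $|K_S|
  \le mN$, it follows that
  \[
  \sum_{i \in C} d_i \;\ge\; \sum_{i \in K_S} (Nb_i - 2)
  \;\ge\; N(N+2m) - 2mN \;=\; N^2\enspace.
  \]
  In particular, $C$ is non-empty.

  We distribute the detours by the wrap-around rule known from
  scheduling~\cite{McNaughton59}. Write down the first $\sum_{i \in C}
  d_i$ terms of the periodic sequence $0,1,\ldots,N-1,0,1,\ldots$, and
  cut them into consecutive pieces, one of length $d_i$ for each $i
  \in C$. No piece contains a stage twice, since $d_i < N$. Every stage
  occurs at least $N$ times in total. Hence, every stage occurs in the
  pieces of at least $N$ different players.

  For $i = (e,g) \in C$ let $J_i$ consist of $g$ and the stages in the
  piece of $i$, so $|J_i| \le k_i$. By Lemma~\ref{lem:ring}(b) player
  $i$ has a strategy $P'_i$ whose set arcs are the $a_{S,j}$ with $j
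  \in J_i$. Each of these arcs is used by at least $N$ members of $C$,
  and further users can only lower the shares. Thus, player $i$ pays
  at most $k_i/N < b_i$.
\end{proof}

We can now follow the route from SE to the core taken
in~\cite{Hoefer10}. The budgets are chosen in proportion to the current
costs, and we average over the stages.

\begin{proposition}
  \label{prop:core}
  Let $P$ be an $\alpha$-SE of $\game(I,N)$. Then the vector $\gamma$
  with
  \[
  \gamma_e = \frac1N \sum_{g \in \stages} c_{(e,g)}(P)
  \]
  is a $\beta$-core solution of $I$ for $\beta = \alpha\,(1 + 2m/N)$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:ring}(a), in every stage $g$ the sets $S$ for which
  $a_{S,g}$ is in use form a cover. The players therefore pay at least
  $N\tau$ in total, and $\sum_{e \in E} \gamma_e \ge \tau$.

  By Lemma~\ref{lem:ring}(b), every player has a strategy with only
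  one set arc, which costs him at most 1. As no single player is
  $\alpha$-violating, we have $c_i(P) \le \alpha$. Hence, the budgets
  $b_i = c_i(P)/\alpha$ lie in $[0,1]$.

  Suppose that $\sum_{e \in S} \gamma_e > \beta$ for some $S \in
  \sets$. Then
  \[
  \sum_{i \in K_S} b_i \;=\; \frac{N}{\alpha} \sum_{e \in S} \gamma_e
  \;>\; N + 2m\enspace.
  \]
  Lemma~\ref{lem:transfer} yields a coalition $C$ and a deviation with
  $c_i(P'_C,P_{-C}) < c_i(P)/\alpha$ for all $i \in C$. So $C$ is
  $\alpha$-violating, which is a contradiction.
\end{proof}

Note that we made no assumption on the paths in $P$. They may contain
detours themselves, and different stages may use different covers.

\section{Existence and Complexity via Linear Programming}
\label{sec:LP}

\subsection{A Tight Logarithmic Bound}

It is well known that the integrality gap limits how well the core can
be approximated, see~\cite{JainChapter07}. By
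Proposition~\ref{prop:core}, the same limit applies to approximate SE
in ring games.

\begin{theorem}
  \label{theo:gap}
  If the ring game $\game(I,N)$ has an $\alpha$-SE, then
  \[
  \alpha \;\ge\; \frac{1}{1 + 2m/N} \cdot \frac{\tau}{\tau^*}\enspace.
  \]
\end{theorem}

\begin{proof}
  Let $\gamma$ and $\beta$ be as in Proposition~\ref{prop:core}. The
  vector $\gamma/\beta$ is feasible for the dual program and has value
  at least $\tau/\beta$. By weak duality, $\tau/\beta \le \tau^*$.
\end{proof}

It remains to choose an instance with a large gap. For an explicit
example, take as elements the non-zero vectors of $\mathbb{F}_2^d$, and
take one set $\{x : \langle y,x \rangle = 1\}$ for every $y \neq 0$.
Each element lies in $2^{d-1}$ of the $2^d-1$ sets, so $\tau^* < 2$.
Any $d-1$ linear forms have a common non-trivial zero, so $\tau \ge d$.
With $N = 2m$ this gives a game with fewer than $2 \cdot 4^d$ players
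in which every $\alpha$-SE has $\alpha > d/4$. A better constant comes
from random instances. The following lemma is standard, and we prove it
for completeness.

\begin{lemma}
  \label{lem:random}
  For every sufficiently large $m$ there is a set cover instance with
  $m$ elements and integrality gap at least $\ln m - 3\ln q - 2$, where
  $q = \lceil \ln m \rceil$.
\end{lemma}

\begin{proof}
  We use $q^3$ sets. Independently of the others, every element joins
  $q^2$ of them, chosen uniformly at random. Setting $x_S = 1/q^2$ for
  all sets shows that $\tau^* \le q$.

  Let $\ell = \lfloor (q-2)(\ln m - 3\ln q) \rfloor$, and note that $0
  \le \ell \le q^2$. A fixed family of $\ell$ sets misses a fixed
  element with probability
  \[
  \prod_{j=0}^{\ell-1} \left(1 - \frac{q^2}{q^3 - j}\right)
  \;\ge\; \left(1 - \frac{1}{q-1}\right)^{\ell}
  \;\ge\; \exp\left(-\frac{\ell}{q-2}\right)
  \;\ge\; \frac{q^3}{m}\enspace.
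  \]
  The family is thus a cover with probability at most $(1 - q^3/m)^m
  \le \exp(-q^3)$. There are at most $q^{3\ell} \le \exp(3q^2\ln q)$
  such families, and $3\ln q < q$ for large $m$. By the union bound,
  there is an outcome in which none of them is a cover. Then $\tau \ge
  \ell + 1$, and
  \[
  \frac{\tau}{\tau^*} \;\ge\; \left(1 - \frac2q\right)(\ln m - 3\ln q)
  \;\ge\; \ln m - 3\ln q - 2\enspace. \qedhere
  \]
\end{proof}

The matching upper bound is due to Albers. We recall the short
potential argument in a form that tracks the size of the coalition.

\begin{proposition}[\cite{Albers09}]
  \label{prop:upper}
  Every fair cost sharing game has a state $P$ such that no coalition
  $C$ is $H_{|C|}$-violating for $P$. In particular, $P$ is an
  $H_n$-SE.
\end{proposition}

\begin{proof}
  Let $P$ minimize $\Phi(P) = \sum_{a \in A} c(a) H_{n_a(P)}$, where
  $H_0 = 0$. If an arc has $j \ge 1$ users in $C$ and $o$ users outside
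  of $C$, then
  \[
  \frac{j}{o+j} \;\le\; H_{o+j} - H_o \;\le\; H_j \cdot \frac{j}{o+j}\enspace.
  \]
  The second inequality holds term by term, since $\frac{1}{o+r} \le
  \frac1r \cdot \frac{j}{o+j}$ for $1 \le r \le j$. Let $\Phi_0$ be the
  potential of the paths $P_{-C}$ alone. For every deviation $P' =
  (P'_C,P_{-C})$ we obtain
  \[
  \sum_{i \in C} c_i(P) \;\le\; \Phi(P) - \Phi_0 \;\le\; \Phi(P') - \Phi_0
  \;\le\; H_{|C|} \sum_{i \in C} c_i(P')\enspace.
  \]
  Hence, not every member gains more than a factor of $H_{|C|}$.
\end{proof}

This brings us to our main result.

\begin{theorem}
  \label{theo:main}
  For fair cost sharing games in directed networks,
  \[
  \tfrac12 \ln n - O(\ln\ln n) \;\le\; \alpha^*(n) \;\le\; H_n\enspace.
  \]
  The lower bound holds for single-sink games with arc costs in
  $\{0,1\}$.
\end{theorem}

\begin{proof}
  The upper bound is Proposition~\ref{prop:upper}. For the lower bound
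  let $n$ be large, and set $m = \lfloor \sqrt{n/\ln n} \rfloor$ and $N
  = \lfloor n/m \rfloor$. Since $n/m \ge m\ln n$, we have $2m/N \le
  4/\ln n$. Let $I$ be the instance from Lemma~\ref{lem:random}. Its
  integrality gap is at least
  \[
  \rho \;=\; \ln m - 3\ln\lceil \ln m \rceil - 2
  \;=\; \tfrac12\ln n - O(\ln\ln n)\enspace.
  \]
  We extend $\game(I,N)$ by $n - mN$ players, each with a new source
  whose only arc leads to $t$ at cost 0. They pay nothing and do not
  affect anyone else. By Theorem~\ref{theo:gap} and $\rho \le \ln n$,
  every $\alpha$-SE of this game has
  \[
  \alpha \;\ge\; \frac{\rho}{1 + 4/\ln n} \;\ge\; \rho - 4\enspace. \qedhere
  \]
\end{proof}

If the players also have a common source, an exact SE always
exists~\cite{Epstein09}. Theorem~\ref{theo:main} shows that allowing
different sources already leads to the worst possible order of growth.

\subsection{Integral Optima and Hardness}

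Under arbitrary sharing, an integral LP optimum can be turned into a SE
by paying according to an optimal dual solution~\cite{Hoefer10}. Under
fair sharing this still works if the dual solution is uniform, because
it then agrees with the equal shares.

\begin{proposition}
  \label{prop:partition}
  Suppose that all sets of $I$ have size $d$ and that some of them
  form a partition of $E$. Then $\game(I,N)$ has an exact SE.
\end{proposition}

\begin{proof}
  Let every player $(e,g)$ use only the set arc $a_{S,g}$, where $S$ is
  the set of the partition that contains $e$. Every player pays $1/d$.

  Consider a deviation of a coalition $C$ and a set arc $a$. Suppose
  that $a$ is the first set arc of $j \ge 1$ members of $C$, that $j'$
  further members use it, and that $o$ players outside of $C$ use it.
  For the latter $a$ is also the first set arc, so
  Lemma~\ref{lem:ring}(a) implies $j + o \le d$. The coalition's
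  payment for $a$ is
  \[
  \frac{j+j'}{j+j'+o} \;\ge\; \frac{j}{j+o} \;\ge\; \frac{j}{d}\enspace.
  \]
  Every member has exactly one first set arc. Summing over the arcs,
  the coalition pays at least $|C|/d$, and some member does not gain.
\end{proof}

We use the following consequence of Feige's reduction~\cite{Feige98},
see also~\cite{Feige04}. For every constant $\rho \ge 1$ it is
\classNP-hard to distinguish two kinds of set cover instances, in both
of which all sets have a common size $d$. In a \emph{yes-instance} some
of the sets partition $E$, and in a \emph{no-instance} we have $\tau >
\rho \cdot m/d$.

\begin{theorem}
  \label{theo:hard}
  For every constant $\alpha \ge 1$ it is \classNP-hard to distinguish
  single-sink games that have an exact SE from single-sink games that
  have no $\alpha$-SE.
\end{theorem}

\begin{proof}
  Let $\rho = 2\alpha$, and let $I$ be an instance of one of the two
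  kinds. We first compute $\tau^*$. If $\tau^* > m/d$, then $I$ is a
  no-instance, and we output a fixed game without $\alpha$-SE, which
  exists by Theorem~\ref{theo:main}. Otherwise, we output
  $\game(I,2m)$, which has polynomial size. For a yes-instance this
  game has an exact SE by Proposition~\ref{prop:partition}. For a
  no-instance we have $\tau/\tau^* > 2\alpha$, and by
  Theorem~\ref{theo:gap} there is no $\alpha$-SE.
\end{proof}

\section{Extensions}
\label{sec:Extensions}

\subsection{Small Coalitions and Weights}

One may want to protect only against coalitions of at most $k$ players.
Proposition~\ref{prop:upper} then gives the factor $H_k$ for any number
of players. For a lower bound we apply Theorem~\ref{theo:main} with $k$
players and add players that pay nothing, as in its proof.

\begin{corollary}
  For $2 \le k \le n$, the best factor that can be guaranteed against
  coalitions of size at most $k$ in directed networks is
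  $\Theta(\log k)$.
\end{corollary}

In weighted games the cost of an arc is divided in proportion to player
weights. If all weights are at least 1 and their sum is $W$, an
$O(\log W)$-SE exists~\cite{Albers09}. Theorem~\ref{theo:main} shows
that this dependence on $W$ is optimal, even when all weights are
equal.

\subsection{Lotteries and Self-Sufficient Coalitions}

A natural way to seek a better factor is to randomize. A \emph{lottery}
is a probability distribution over states, which may correlate the
players arbitrarily. We call it \emph{$\alpha$-stable} if no coalition
can commit to fixed paths before the state is drawn and thereby lower
the expected cost of all its members by more than a factor of $\alpha$.

Another way is to weaken the coalitions. We call a deviation
\emph{self-sufficient} if it gives the members the required gain for
all strategies of the remaining players. Allowing only such deviations
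corresponds to an approximate core with non-transferable utility.
Neither change helps.

\begin{corollary}
  \label{cor:lottery}
  The lower bound of Theorem~\ref{theo:main} holds for $\alpha$-stable
  lotteries, even if only self-sufficient deviations are allowed.
\end{corollary}

\begin{proof}
  Repeat the proof of Proposition~\ref{prop:core} with expected costs
  in place of $c_i(P)$. The total cost is at least $N\tau$ in every
  state, and hence in expectation. The proof uses two deviations, the
  one of a single player to a path with one set arc, and the one from
  Lemma~\ref{lem:transfer}. The cost bounds for both hold whatever the
  other players do. The remaining steps are unchanged.
\end{proof}

\subsection{Matroid Games}

Fair sharing is defined in the same way when strategies are arbitrary
subsets of a set of resources, and Proposition~\ref{prop:upper} holds
with the same proof. If every player picks a single resource, an exact
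SE exists~\cite{Rozenfeld06}. This guarantee is lost completely when
players pick one resource from each of several groups.

\begin{corollary}
  The bounds of Theorem~\ref{theo:main} hold for fair cost sharing
  games in which the strategies of every player are the bases of a
  player-specific partition matroid.
\end{corollary}

\begin{proof}
  For each stage $g$ we create a group of resources. It consists of
  the $a_{S,g}$, each of cost 1, and one resource of cost 0. Player
  $(e,g)$ picks one resource from every group, and in group $g$ he is
  restricted to the $a_{S,g}$ with $e \in S$. His strategies are the
  bases of a partition matroid. Each of them contains some $a_{S,g}$
  with $e \in S$, and Lemma~\ref{lem:ring}(b) holds as stated. These
  are the only properties of the game that were used for
  Theorem~\ref{theo:gap}.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:Conclude}

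In directed networks the approximation factor needed for strong
equilibria under fair sharing is $\Theta(\log n)$. The obstacle is the
same as under arbitrary sharing, namely the absence of a good core
solution. What remains open is the leading constant, which lies between
$1/2$ and 1. We lose the factor 2 because Lemma~\ref{lem:transfer}
needs more stages than there are elements, so the game has at least
$m^2$ players.

For undirected networks a different idea is required. The cut
relaxation for Steiner forest has integrality gap at most
2~\cite{GoeWil95}, so a 2-approximate core solution always exists. We
do not know whether a constant factor suffices there. The same question
is open for acyclic directed networks. Our construction needs the ring,
since on a line the first stage would receive no detours from the
others.

\end{document}
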